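\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{A short proof that hairs of Zorich maps are $C^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zorich maps are quasiregular analogues of the exponential map, built from a
bi-Lipschitz map of a cube onto a hemisphere. Comd\"uhr showed that their hairs
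are $C^1$-smooth if this bi-Lipschitz map has a H\"older continuous derivative.
We give a short geometric proof, based on the slopes of chords. It needs only
continuity of the derivative, and it yields a parametrization whose derivative
does not vanish.
\end{abstract}

\maketitle

\section{Introduction and main result}

For $0<\lambda<1/e$ the entire function $\lambda e^z$ has an attracting fixed
point, and the points outside its basin form the Julia set. This set is made of
\emph{hairs}. By a hair we mean the image $H\subset\R^d$ of a homeomorphism
$\gamma\colon[0,\infty)\to H$ with $|\gamma(t)|\to\infty$ as $t\to\infty$; its
\emph{endpoint} is $\gamma(0)$. Since a hair may spiral into its endpoint,
smoothness of hairs is always understood away from that point. The first part of
the following theorem is due to Devaney and Krych \cite{DK84}, the second to
Viana \cite{Vi88}.

\begin{thmx}
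If $0<\lambda<1/e$, then the Julia set of $\lambda e^z$ splits into uncountably
many disjoint hairs. Each of them is $C^\infty$-smooth.
\end{thmx}

Kisaka and Shishikura \cite{KS11} extended Viana's result to functions
$P(z)e^{Q(z)}$ with polynomials $P$ and $Q$. In the other direction, Cui, Huang
and Wang \cite{CHW26} showed that only the trivial hairs of $\lambda e^z$ are
analytic, and Comd\"uhr \cite{Co19} found entire functions of finite order whose
hairs are nowhere differentiable.

We are concerned with the analogue of $\lambda e^z$ in dimension $d\geq3$, and
we adopt the setting of \cite{Ber10,Co17}. Points of $\R^d$ are written as
$x=(\tilde x,x_d)$ with $\tilde x\in\R^{d-1}$. We denote the Euclidean norm by
$|\cdot|$ and the operator norm by $\norm{\cdot}$. We put $\ee=(0,\dots,0,1)$
and $\HH_{>c}=\{x:x_d>c\}$, and define $\HH_{\leq c}$ and $\HH_{\geq c}$ in the
same way.

Let $h$ be a bi-Lipschitz map of the cube $Q=[-1,1]^{d-1}$ onto the hemisphere
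$\{x:|x|=1,\ x_d\geq0\}$, and put $F(x)=e^{x_d}h(\tilde x)$ on $Q\times\R$.
Repeated reflection, in the faces of $Q\times\R$ in the domain and in the
hyperplane $x_d=0$ in the range, extends $F$ to $\R^d$. There are constants
$0<\alpha<1$ and $m<M$, with $M\geq1$, such that
\begin{equation}\label{eq:alpha}
\norm{DF}\leq\alpha\ \text{ a.e.\ in }\HH_{\leq m},
\qquad
\norm{(DF)^{-1}}\leq\alpha\ \text{ a.e.\ in }\HH_{\geq M}.
\end{equation}
The \emph{Zorich maps} that we consider are
\begin{equation}\label{eq:f}
f(x)=F(x)-a\ee,\qquad\text{where } a\geq e^M-m.
\end{equation}
Bergweiler \cite[Theorem~1]{Ber10} proved the next result for $d=3$; see
\cite{Co17} for the formulation in all dimensions.

\begin{thmx}\label{ThmB}
The map $f$ has exactly one fixed point $\xi$ in $\HH_{\leq m}$, and the set
$J=\{x\in\R^d: f^n(x)\not\to\xi\}$ splits into uncountably many disjoint hairs.
\end{thmx}

The counterpart of Viana's result is due to Comd\"uhr
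\cite[Theorem~1.1]{Co17}.

\begin{thmx}\label{ThmC}
If $h$ is $C^1$ in $\inter(Q)$ and $Dh$ is H\"older continuous, then the hairs
in $J$ are $C^1$-smooth.
\end{thmx}

The purpose of this note is to give a short proof of Theorem~\ref{ThmC}, in the
following stronger form.

\begin{thm}\label{THM}
Let $f$ be as in \eqref{eq:f} and suppose that $h$ is $C^1$ in $\inter(Q)$.
Then every hair $H\subset J$ is parametrized by a homeomorphism
$[0,\infty)\to H$ which has a continuous, nowhere vanishing derivative on
$(0,\infty)$.
\end{thm}

The proof in \cite{Co17} approximates a hair by explicit curves, built from
inverse branches and iterated exponentials, and estimates the differences of
their derivatives. This means comparing products of matrices taken along
different orbits, which is where the H\"older condition enters. We look instead
at the chords of the hair itself. After $n$ iterations they are vertical up to
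an error which decays faster than any geometric sequence, while $Df^n$ distorts
directions by at most a geometric factor. This leaves room for only one limiting
chord direction at each point. The argument uses no construction or
parametrization of the hairs, only their definition.

Some ingredients have well-known precedents. Comparing the heights of two orbits
on one hair, as in Lemma~\ref{lem:axis}, is a standard device; see
\cite[\S3]{Ber10}, the head-start condition of \cite{RRRS11}, and
\cite[\S2]{CHW26}. That points other than endpoints escape in a narrow region
was exploited by Karpi\'nska \cite{Ka99} and Bergweiler \cite{Ber10}.
Lemma~\ref{lem:slope} is a cone estimate of the kind used in Hadamard's graph
transform. Recognizing $C^1$ curves by the limits of their chords goes back to
Severi and Gluck; see \cite{BG12}. Everything we need is proved below.

\section{Preliminaries}

Let $h$ be as in Theorem~\ref{THM}, with bi-Lipschitz constant $L\geq1$. We
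extend it to $\R^{d-1}$ by $h(\tilde x)=F(\tilde x,0)$ and write
$h=(\tilde h,h_d)$. Then $|h|=1$ and $f(x)=e^{x_d}h(\tilde x)-a\ee$ everywhere.
The set where $h_d>0$ is the disjoint union of the open cubes $P=\inter(Q)+2r$,
where $r\in\Z^{d-1}$ has even coordinate sum. On each such $P$, the map $h$ is
the original one composed with an isometry $P\to\inter(Q)$. So it is an
$L$-bi-Lipschitz $C^1$ map of $P$ onto the open upper hemisphere. The sets
$P\times(M,\infty)$ are called \emph{tracts}.

We begin with three standard facts; compare \cite[\S2]{Ber10}.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] The set $J$ lies in the union of the tracts, and $f(J)\subset J$.
\item[(b)] In each tract, $Df$ is invertible and
$\norm{Df}\,\norm{(Df)^{-1}}\leq L^2$.
\item[(c)] If $x,y\in J$ lie in the same tract, then
$|f(x)-f(y)|\geq\alpha^{-1}|x-y|$.
\end{enumerate}
\end{lem}

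\begin{proof}
(a) Outside the tracts we have $f_d\leq e^M-a\leq m$. In particular $f$ maps
$\HH_{\leq m}$ into itself, and it is a contraction there by \eqref{eq:alpha}.
So every point outside the tracts is attracted to $\xi$. The invariance of $J$
is clear.

(b) For $x\in P\times\R$ we have
$e^{-x_d}Df(x)u=Dh(\tilde x)\tilde u+u_d\,h(\tilde x)$. The two summands are
orthogonal because $|h|=1$. Hence $L^{-1}|u|\leq e^{-x_d}|Df(x)u|\leq L|u|$.

(c) The map $f\colon P\times\R\to\HH_{>-a}$ is a bijection with invertible
derivative, and thus a diffeomorphism. By the proof of (a), its inverse maps
$\HH_{>M}$ into the tract $P\times(M,\infty)$. By \eqref{eq:alpha} the inverse
is therefore $\alpha$-Lipschitz on the convex set $\HH_{>M}$, which contains
$f(x)$ and $f(y)$.
\end{proof}

We measure how far a vector $u\neq0$ is from being vertical by its \emph{slope}
\[
\sigma(u)=\frac{|\tilde u|}{|u|}=\frac{\dist(u,\R\ee)}{|u|}.
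\]
The next lemma bounds the slope of a chord by the slope of its image. From now
on we put $K=4L^2$.

\begin{lem}\label{lem:slope}
Let $x\neq y$ lie in the same tract, and suppose that $|\tilde h(\tilde x)|$ and
$|\tilde h(\tilde y)|$ are at most $\eps$, where $\eps\leq1/2$. Then
\[
\sigma(x-y)\leq\frac{4L\eps}{|x-y|}
\qquad\text{and}\qquad
\sigma(x-y)\leq K\bigl(\sigma(f(x)-f(y))+\eps\bigr).
\]
\end{lem}

\begin{proof}
Put $p=h(\tilde x)$ and $q=h(\tilde y)$. These are unit vectors with
$p_d+q_d\geq1\geq|\tilde p|+|\tilde q|$, so
$|p_d-q_d|\leq|p_d^2-q_d^2|=\bigl||\tilde p|^2-|\tilde q|^2\bigr|
\leq|\tilde p-\tilde q|$. Hence
\begin{equation}\label{eq:cap}
|\tilde x-\tilde y|\leq L|p-q|\leq2L|\tilde p-\tilde q|,
\end{equation}
which gives the first inequality. For the second we may assume that
$x_d\geq y_d$. Then $\mu=1-e^{y_d-x_d}$ satisfies $0\leq\mu\leq|x-y|$, and
\[
u:=e^{-x_d}\bigl(f(x)-f(y)\bigr)=(p-q)+\mu q.
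\]
Thus $|u|\leq2L|x-y|$ and
$|\tilde p-\tilde q|\leq|\tilde u|+\mu\eps\leq(2L\sigma(u)+\eps)\,|x-y|$.
Inserting this in \eqref{eq:cap} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{THM}}

Let $H\subset J$ be a hair, given by $\gamma\colon[0,\infty)\to H$, with
endpoint $w=\gamma(0)$. Fix $t_0>0$ and put $U=\gamma([t_0,\infty))$. This set
is closed, connected and unbounded, and $\delta:=\dist(w,U)>0$.

We abbreviate $f^n(x)$ by $x^n=(\tilde x^n,x^n_d)$ and put $\Delta=\diam Q$.
Each $f^n(H)$ is a connected subset of $J$, so it lies in a single tract.
Together with Lemma~\ref{lem:basic}(c) this gives
\begin{equation}\label{eq:expand}
|\tilde x^n-\tilde y^n|\leq\Delta
\quad\text{and}\quad
|x^n-y^n|\geq\alpha^{-n}|x-y|
\qquad\text{for }x,y\in H,\ n\geq0.
\end{equation}
Define
\[
\eps_n=(1+\Delta)\exp\bigl(\Delta-\delta\alpha^{-n}\bigr)
\qquad\text{and}\qquad
\eta_n=\sum_{j=n}^\infty K^{j+1}\eps_j.
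\]
Since $\eps_j$ decays doubly exponentially, the series converges and
$\eta_n\to0$. Fix $N$ with $\eta_N\leq1/2$. For $n\geq N$ we then have
$\eps_n\leq1/2$, and hence $\delta\alpha^{-n}>\Delta$.

\begin{lem}\label{lem:axis}
If $x\in U$ and $n\geq N$, then $|\tilde h(\tilde x^n)|\leq\eps_n$.
\end{lem}

\begin{proof}
By \eqref{eq:expand}, the continuous function $\psi(x)=x^n_d-w^n_d$ satisfies
\[
|\psi(x)|\geq\alpha^{-n}|x-w|-\Delta\geq\delta\alpha^{-n}-\Delta>0
\qquad\text{for }x\in U.
\]
So $\psi$ is unbounded and of constant sign on $U$. It is bounded below, because
$x^n_d>M$. Hence it is positive, and $\psi\geq\delta\alpha^{-n}-\Delta$ on $U$.
Since $w^n_d>0$, we also have
\[
e^{x^n_d}\,|\tilde h(\tilde x^n)|=|\tilde x^{n+1}|
\leq|\tilde w^{n+1}|+\Delta\leq(1+\Delta)\,e^{w^n_d}.
\]
Thus $|\tilde h(\tilde x^n)|\leq(1+\Delta)e^{-\psi(x)}\leq\eps_n$.
\end{proof}

\begin{lem}\label{lem:chord}
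If $x,y\in U$ are distinct and $n\geq N$, then
$\sigma(x^n-y^n)\leq K^{-n}\eta_n$.
\end{lem}

\begin{proof}
Put $b_j=K^j\sigma(x^j-y^j)$. Lemmas~\ref{lem:slope} and \ref{lem:axis},
together with $|x^j-y^j|\geq|x-y|$, show that for $j\geq N$
\[
b_j\leq\frac{4LK^j\eps_j}{|x-y|}
\qquad\text{and}\qquad
b_j-b_{j+1}\leq K^{j+1}\eps_j.
\]
By the first inequality, $b_j\to0$. Summing the second over $j\geq n$ therefore
gives $b_n\leq\eta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
For $n=N$ the slopes in Lemma~\ref{lem:chord} are at most $1/2$, so
\[
|x-y|\leq|x^N-y^N|\leq2\,|x^N_d-y^N_d|\qquad\text{for }x,y\in U.
\]
Hence the continuous function $x\mapsto x^N_d$ maps $U$ bijectively onto an
interval $I$, and its inverse $g\colon I\to U$ is $2$-Lipschitz. We show that
$g$ is $C^1$ and that $g'$ has no zeros.

Fix $t\in I$ and put $z=g(t)$. The orbit of $z$ stays in the tracts, so every
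$f^n$ is $C^1$ near $z$. With $A_n=Df^n(z)$ we thus have
\begin{equation}\label{eq:strict}
x^n-y^n=A_n(x-y)+o(|x-y|)\qquad\text{as }x,y\to z,
\end{equation}
and $\norm{A_n}\,\norm{A_n^{-1}}\leq K^n$ by Lemma~\ref{lem:basic}(b).

Let $u$ be any limit point of the difference quotients
\begin{equation}\label{eq:quot}
\frac{g(s)-g(s')}{s-s'}\qquad\text{as }s,s'\to t,\quad s\neq s'.
\end{equation}
Then $|u|\leq2$. By \eqref{eq:strict}, the corresponding quotients of
$f^n\circ g$ tend to $A_nu$. For $n=N$ their last coordinate is $1$, so
\begin{equation}\label{eq:normal}
(A_Nu)_d=1.
\end{equation}
For each $n\geq N$, Lemma~\ref{lem:chord} gives
$\dist(A_nu,\R\ee)\leq K^{-n}\eta_n|A_nu|$. Applying $A_n^{-1}$, we see that the
line $\ell_n=A_n^{-1}(\R\ee)$ satisfies
\[
\dist(u,\ell_n)\leq K^{-n}\eta_n\,\norm{A_n^{-1}}\,\norm{A_n}\,|u|
\leq2\eta_n\to0.
\]
The lines $\ell_n$ do not depend on $u$. A subsequence of them converges to a
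line $\ell$ through the origin, and $\ell$ then contains every limit point $u$.
But at most one point of $\ell$ satisfies \eqref{eq:normal}. So the bounded
quotients \eqref{eq:quot} converge, and their limit is not zero.

Taking $s'=t$, we find that $g'(t)$ exists and equals this limit. Moreover, for
any $\eps>0$ the quotients \eqref{eq:quot} are within $\eps$ of $g'(t)$ when $s$
and $s'$ are close to $t$. Letting $s'\to s$ gives $|g'(s)-g'(t)|\leq\eps$. Thus
$g'$ is continuous and nowhere zero.

As $t_0>0$ was arbitrary, we may parametrize all of $H\setminus\{w\}$ by signed
arc length, measured from $\gamma(1)$ in the direction of $\gamma$. This is a
$C^1$ map of unit speed on an interval $(c,\infty)$, where $-\infty\leq c<0$. We
compose it with an increasing diffeomorphism $(0,\infty)\to(c,\infty)$ and send
$0$ to $w$ to obtain the required homeomorphism.
\end{proof}

\section{Remarks}

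The Lipschitz parametrization $g$ was obtained from Lemma~\ref{lem:basic}(a),
(c) and the bi-Lipschitz property of $h$ alone. These two parts of the lemma
hold for every bi-Lipschitz map $h$; see \cite[\S2]{Ber10}. So the hairs of $f$
are locally rectifiable away from their endpoints even without a smoothness
assumption.

Suppose next that $h$ is $C^1$ only in a neighbourhood of $h^{-1}(\ee)$. By
Lemma~\ref{lem:axis}, $f$ is then $C^1$ near $f^n(U)$ for all large $n$. The
proof above, started at such an $n$, shows that $f^n(U)$ is a $C^1$ arc. The
H\"older condition is therefore also unnecessary for the differentiability of
tails discussed in \cite[\S4]{Co17}.

\end{document}
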